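# Semi-direct sums with nilpotent ideals and canonical discrete integrable couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hierarchy of integrable couplings is attached to every formally diagonalizable lattice Lax hierarchy and every semi-direct sum with a nilpotent ideal. Its flows are local and commute, and the number of new fields is a McMillan degree. Every solution of every enlarged zero curvature equation in the same semi-direct sum is gauge equivalent to a solution of this canonical coupling. The Cauchy problem with bounded data is solved by finitely many Cauchy integrals. For the generalized Toda hierarchy, all nilpotent Lie algebras with a $GL_2$-action are covered, and the symmetric powers give infinitely many inequivalent couplings.

## 1 Introduction

An integrable coupling of a lattice equation $u_t=K(u)$ is an integrable triangular system
$$u_t=K(u),\qquad v_t=S(u,v).$$
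The first examples came from perturbations [1] and from enlarged spectral problems [2].

Ma, Xu and Zhang [3] placed the discrete theory in a Lie algebraic frame. Suppose that the equation has a zero curvature representation
$$U_t=(EV)U-UV, \tag{1.1}$$
where $E$ is the shift in the lattice variable $n$. They enlarged $U$ and $V$ to matrices $\bar U,\bar V$ in a semi-direct sum of Lie algebras, so that (1.1) for $\bar U,\bar V$ becomes triangular. Two Abelian ideals gave them two classes of couplings for the generalized Toda hierarchy, each containing arbitrary functions $h_m$.

Their scheme does not say how to choose $\bar U$ for a given ideal, whether the resulting flows commute, or when two choices give the same coupling. They also asked about enlargements that depend on the spectral parameter $\lambda$, and about solvability by inverse scattering.

Later work has concentrated on particular ideals. The discrete variational identity [4] gives Hamiltonian structures for block Toeplitz enlargements. Tensor products with commutative algebras were studied in [5, 6], and nonlinear completions in [7]. Linear and inhomogeneous extensions were investigated under the name of dark equations [8, 9]. Gauge equivalence and fake Lax pairs of lattice equations are treated in [10]. We know of no existence, classification or solution theorem for an arbitrary ideal.

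This paper gives all three, for nilpotent ideals of any dimension and nilpotency class. This is the natural generality: the diagonal blocks of a block triangular Lax pair form a Lax pair by themselves, and the remaining blocks form a nilpotent ideal.

- Theorem 2.1 constructs a canonical hierarchy of commuting couplings and counts its fields.
- Theorem 2.2 reduces every enlarged Lax pair, with any rational dependence on $\lambda$ at fixed poles, to the canonical one.
- Theorem 2.3 solves the canonical couplings by a spectral transform.

The tools have known origins. Formal diagonalization is due to Drinfeld and Sokolov [11], with discrete versions by Habibullin and Yangubaeva [12] and Mikhailov [13]. Lax matrices are described by double cosets, for reductive groups, in [12, 14]. Solution by factorization follows the idea of [15].

Section 2 contains the general theory. Section 3 applies it to the generalized Toda hierarchy, and Section 4 collects some remarks. We write $x^{(m)}=E^mx$. The *gauge transformation* by $g$ is
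$$\bar U\mapsto(Eg)\bar Ug^{-1},\qquad \bar V\mapsto g\bar Vg^{-1}+g_tg^{-1}.$$

## 2 Constructing canonical couplings from semi-direct sums

### 2.1 Assumptions and formal dressing

Let $G\ltimes N$ be a complex algebraic group of $d\times d$ matrices, with $N$ upper unitriangular. Its Lie algebra is $\mathfrak g\ltimes\mathfrak n$. Every nilpotent Lie algebra $\mathfrak n$ with an algebraic action of a linear algebraic group $G$ can be realized in this way. Put $\mathfrak n^1=\mathfrak n$ and $\mathfrak n^{i+1}=[\mathfrak n,\mathfrak n^i]$.

Let $R_0$ be an algebra of local functions of $u$. The original flows $u_{t_a}=K_a(u)$ are commuting derivations $\partial_a$ of $R_0$ that commute with $E$. Below, $R$ denotes any commutative $R_0$-algebra to which $E$ extends as an automorphism.

Fix a finite set $\Sigma$ of points of the $\lambda$-sphere, containing $\infty$. The local parameters are $z_\infty=1/\lambda$ and $z_p=\lambda-p$. Let $\mathcal O_R$ be the ring of rational functions with coefficients in $R$ and poles in $\Sigma$. We assume that the Lax matrices $U\in G(\mathcal O_{R_0})$ and $V_a\in\mathfrak g\otimes\mathcal O_{R_0}$ have the following properties.

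**(H1)** For each $p\in\Sigma$,
$$U=(ET_p)\,z_p^{-\mu_p}D_p\,T_p^{-1},\qquad T_p,D_p\in G(R_0[[z_p]]),$$
where $z\mapsto z^{\mu_p}$ is a cocharacter of $G$, and $D_p$ commutes with $\mu_p$.

**(H2)** With $W_p=T_p\mu_pT_p^{-1}$, the matrix $V_a-f_{a,p}W_p$ is regular at $p$ for some $f_{a,p}\in\mathbb C[z_p^{-1}]$.

**(H3)** $\partial_aU=(EV_a)U-UV_a$ and $\partial_aV_b-\partial_bV_a-[V_a,V_b]=0$.

Any further finite point may be added to $\Sigma$, with $\mu_p=0$, $T_p=1$, $D_p=U$ and $f_{a,p}=0$. We often omit the index $p$.

Let $\mathfrak n_j$ be the eigenspace of $\operatorname{ad}\mu$ in $\mathfrak n$ of weight $j\in\mathbb Z$. Put $\epsilon_\infty=1$, put $\epsilon_p=0$ for $p\neq\infty$, and set
$$\Lambda_p=z^{\epsilon_p}\,\mathfrak n\otimes R[[z]],\qquad N_p=\exp\Lambda_p,\qquad \mathfrak k_p=\mathfrak g\otimes R[[z]]+\Lambda_p .$$
The group $G(R[[z]])$ normalizes $N_p$.

We use one elementary fact several times.

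**(F)** *Let a Lie algebra $\mathfrak a$ of $\mathfrak n$-valued series or functions be the direct sum of a subalgebra $\mathfrak b$ and a subspace $\mathfrak c$, compatibly with the filtration $\mathfrak n^i$. Then each element of $\exp\mathfrak a$ is uniquely of the form $e^be^c$, with $b\in\mathfrak b$ and $c\in\mathfrak c$.*

Indeed, $\mathfrak n^i$ is central modulo $\mathfrak n^{i+1}$. Once $b$ and $c$ are known modulo $\mathfrak n^i$, their next corrections are the two components of a known element.

Partial fractions give $\bigoplus_p\mathfrak n\otimes R((z_p))=\bigl(\bigoplus_p\Lambda_p\bigr)\oplus(\mathfrak n\otimes\mathcal O_R)$. So (F) yields:

**(ML)** *For any $x_p\in N(R((z_p)))$ there is a unique $\gamma\in N(\mathcal O_R)$ with $\gamma\in N_px_p$ for all $p\in\Sigma$.*

**Lemma 2.1.** *Let $\nu_1,\nu_2\in\exp(\mathfrak n_0\otimes R((z)))$. If a matrix $X$ over $R((z))$ satisfies*
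$$(EX)z^{-\mu}\nu_1D=z^{-\mu}\nu_2DX,$$
*then $X$ commutes with $\mu$.*

*Proof.* The component of weight $j$ satisfies $EX_j=z^{-j}(\nu_2D)X_j(\nu_1D)^{-1}$.

Products of any number of shifts of $\nu_iD$, and their inverses, have poles of uniformly bounded order. To see this, move the regular factors to the right and use that a product of $d$ strictly upper triangular matrices vanishes.

For $j\ne0$, iterate the equation $m$ times, solving it for $X_j$ when $j>0$. Since $E$ preserves the order in $z$, we get $\operatorname{ord}X_j\ge\operatorname{ord}X_j+m|j|-\mathrm{const}$ for all $m$. Hence $X_j=0$. ∎

**Lemma 2.2.** *Every $\bar U\in N(R((z)))\,U$ has a dressing*
$$\bar U=(E\bar T)\,z^{-\mu}\nu D\,\bar T^{-1},\qquad \bar T=kT, \tag{2.1}$$
*with $k\in N(R((z)))$ and $\nu\in\exp(\mathfrak n_0\otimes R((z)))$. If $\bar U\in N_pUN_p$, one can take $k,\nu\in N_p$.*

*The series $\bar W=\bar T\mu\bar T^{-1}$ is independent of the dressing, and $(E\bar W)\bar U=\bar U\bar W$. If $(\bar U,\bar V)$ satisfies (1.1), then $\bar Y=\bar T^{-1}\bar V\bar T-\bar T^{-1}\bar T_t$ commutes with $\mu$, and $\bar W_t=[\bar V,\bar W]$.*

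*Proof.* Write $(ET)^{-1}\bar UT=\gamma z^{-\mu}D$. Suppose that the components $\eta_j$, $j\ne0$, of $\log\gamma$ take values in $\mathfrak n^i$. For $\xi$ with values in $\mathfrak n^i$, the gauge transformation by $e^{-\xi}$ replaces $\gamma$ by
$$e^{-E\xi}\,\gamma\,\exp\bigl(\operatorname{Ad}(z^{-\mu}D)\xi\bigr).$$
It removes the $\eta_j$ modulo $\mathfrak n^{i+1}$ if $(E-z^{-j}\operatorname{Ad}D)\xi_j=\eta_j$. These equations have the $z$-adically convergent solutions
$$\xi_j=\sum_{m\ge0}\bigl(z^{-j}E^{-1}\operatorname{Ad}D\bigr)^mE^{-1}\eta_j\quad(j<0),$$
$$\xi_j=-\sum_{m\ge0}\bigl(z^{j}\operatorname{Ad}D^{-1}E\bigr)^mz^j\operatorname{Ad}D^{-1}\eta_j\quad(j>0). \tag{2.2}$$
Finitely many such steps give (2.1).

If $\bar U=aUb$ with $a,b\in N_p$, first apply the gauge transformation by $b$. Then $\gamma\in N_p$. When $\eta_j\in\Lambda_p$, both $\xi_j$ and $z^{-j}\operatorname{Ad}D\,\xi_j$ lie in $\Lambda_p$ by (2.2). So every step stays in $N_p$.

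By Lemma 2.1, two matrices $\bar T$ differ by a right factor commuting with $\mu$, so $\bar W$ is well defined. Its stationary equation follows from (2.1).

Finally, $A=z^{-\mu}\nu D$ has weight zero and satisfies $A_t=(E\bar Y)A-A\bar Y$. Lemma 2.1 shows that $\bar Y_j=0$ for $j\ne0$. This gives $\bar W_t=[\bar V,\bar W]$. ∎

### 2.2 Generating scheme

We now choose the enlarged Lax matrices. Call $\bar U\in N(\mathcal O_R)\,U$ **canonical** if
$$\bar U\in N_p\,U\,N_p\qquad\text{for all }p\in\Sigma. \tag{2.3}$$

**The new fields.** Put $\Lambda'_p=\operatorname{Ad}(z^{-\mu})\Lambda_p$. Then
$$\Lambda_p'=(\Lambda_p\cap\Lambda_p')\oplus(Q_p\otimes R),\qquad Q_p=\bigoplus_{j>0}\ \bigoplus_{i=1}^{j}z^{\epsilon_p-i}\,\mathfrak n_j .$$
By (F), the set $N_p\exp\Lambda'_p$ is the disjoint union of the cosets $N_pe^{v_p}$ with $v_p\in Q_p\otimes R$.

By (H1), $UN_pU^{-1}=(ET)\exp\Lambda_p'\,(ET)^{-1}$. So $\bar U=\gamma U$ satisfies (2.3) exactly when
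$$\gamma\in N_p\exp\bigl(\operatorname{Ad}(ET_p)v_p\bigr)\qquad\text{for all }p, \tag{2.4}$$
and the $v_p$ are then unique.

By (ML), every $v=(v_p)$ comes from exactly one canonical matrix $\bar U(u,v)$. Both $\bar U(u,v)$ and the recovery of $v$ from its coefficients are given by polynomial formulas over $R_0$, the same for every $R$. The number of components of $v$ is
$$\delta=\sum_{p\in\Sigma}\ \sum_{j>0}j\,\dim\mathfrak n_j^{(p)}, \tag{2.5}$$
where $\mathfrak n_j^{(p)}$ is the weight space of $\mu_p$. By (H1), $\operatorname{Ad}U|_{\mathfrak n}$ has local Smith form $z^{-\operatorname{ad}\mu}$. So $\delta$ is its total pole degree, that is, its McMillan degree [16].

**The temporal matrices.** Let $R_1$ be the polynomial ring over $R_0$ in the shifts of $v$. Dress $\bar U(u,v)$ with $k,\nu\in N_p$. By (H2) and partial fractions, there is a unique $\bar V_a\in V_a+\mathfrak n\otimes\mathcal O_{R_1}$ such that
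$$X_{a,p}:=\bar V_a-f_{a,p}\bar W_p\in\mathfrak k_p\qquad\text{for all }p. \tag{2.6}$$

**Consistency.** Let $\varepsilon^2=0$. Regard $R_1[\varepsilon]$ as an $R_0$-algebra through $x\mapsto x+\varepsilon\partial_ax$, so that $U$ becomes $U_\varepsilon=U+\varepsilon\partial_aU$. Put
$$\bar U_\varepsilon=(1+\varepsilon E\bar V_a)\,\bar U\,(1-\varepsilon\bar V_a).$$
By (H3), this matrix lies in $N(\mathcal O_{R_1[\varepsilon]})\,U_\varepsilon$.

Since $(E\bar W)\bar U=\bar U\bar W$, we may replace $\bar V_a$ here by $X_{a,p}$. The $\mathfrak n$-part of $X_{a,p}$ lies in $\Lambda_p$. Its $\mathfrak g$-part $X^{\mathfrak g}=V_a-f_{a,p}W_p$ is regular. Therefore
$$\bar U_\varepsilon\in N_p\,(1+\varepsilon EX^{\mathfrak g})\,U\,(1-\varepsilon X^{\mathfrak g})\,N_p=N_pU_\varepsilon N_p .$$

Thus $\bar U_\varepsilon$ is canonical, and its fields have the form $v+\varepsilon S_a$ with $S_a\in R_1^{\,\delta}$. Extend $\partial_a$ to $R_1$ by $\partial_av^{(m)}=E^mS_a$. Because the parametrization is the same for every ring,
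$$\partial_a\bar U=(E\bar V_a)\bar U-\bar U\bar V_a. \tag{2.7}$$
Conversely, $v$ can be recovered from $\bar U$. Hence, when $u_{t_a}=K_a$, the enlarged zero curvature equation forces $v_{t_a}=S_a$.

**Commutativity.** Let $F=\partial_a\bar V_b-\partial_b\bar V_a-[\bar V_a,\bar V_b]$. Substitute (2.6), and use $\partial_a\bar W=[X_a,\bar W]$ from Lemma 2.2. All terms containing $\bar W$ cancel, and
$$F=\partial_aX_b-\partial_bX_a-[X_a,X_b]\in\mathfrak k_p . \tag{2.8}$$
The $\mathfrak g$-part of $F$ vanishes by (H3). So $F$ is rational, has no poles, and vanishes at infinity. Hence $F=0$.

Then $[\partial_a,\partial_b]\bar U=(EF)\bar U-\bar UF=0$, and consequently $[\partial_a,\partial_b]v=0$. We have proved the following.

**Theorem 2.1.** *Assume (H1)–(H3), and let $\mathfrak n$ be any nilpotent Lie algebra with an algebraic $G$-action. The Lax pairs (2.4), (2.6) generate a hierarchy*
$$u_{t_a}=K_a(u),\qquad v_{t_a}=S_a(u,v) \tag{2.9}$$
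*of pairwise commuting couplings. Each $S_a$ is a polynomial in finitely many shifts of $v$, with coefficients in $R_0$. The number of new fields is the McMillan degree (2.5) of $\operatorname{Ad}U|_{\mathfrak n}$.*

### 2.3 Arbitrary dependence on the spectral parameter

We next show that (2.9) accounts for all enlarged Lax pairs.

Fix one flow, and a solution $u(n,t)$ on $\mathbb Z\times I$, where $I\ni0$ is an interval. Let $R$ be the ring of functions on $\mathbb Z\times I$ that are smooth in $t$. An *enlarged pair* is any solution
$$\bar U\in N(\mathcal O_R)\,U,\qquad \bar V\in V+\mathfrak n\otimes\mathcal O_R$$
of (1.1). Its pole orders are arbitrary, but they are bounded uniformly in $n$ and $t$.

**A test for being canonical.** Suppose that for every $p$,
$$\bar U=(Ek_p)Uk_p^{-1},\qquad \bar V=k_pVk_p^{-1}+k_{p,t}k_p^{-1}, \tag{2.10}$$
with $k_p\in N_p$. Then (2.3) holds, and $\bar W_p=k_pW_pk_p^{-1}$. Also
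$$\bar V-f\bar W_p=k_p(V-fW_p)k_p^{-1}+k_{p,t}k_p^{-1}\in\mathfrak k_p .$$
So the pair is canonical, and its fields solve (2.9).

**Reduction.** Take any enlarged pair and dress it by (2.1). By Lemma 2.2 and (H2),
$$\bar Y=f\mu+Y+y,$$
where $Y\in\mathfrak g\otimes R[[z]]$ commutes with $\mu$, and $y\in\mathfrak n_0\otimes R((z))$.

The factors $z^{-\mu}$ and $f\mu$ are constant and commute with all matrices of weight zero. Hence both $(D,Y)$ and $(\nu D,Y+y)$ satisfy (1.1).

Solve $E\Theta=D\Theta$, $\Theta_t=Y\Theta$, with $\Theta=1$ at $(n,t)=(0,0)$. The solution lies in $G(R[[z]])$ and commutes with $\mu$. Then solve the compatible system
$$EZ=(E\Theta)^{-1}\nu\,(E\Theta)\,Z,\qquad Z_t=\Theta^{-1}y\,\Theta\, Z,\qquad Z(0,0)=1. \tag{2.11}$$
This system is unipotent, so $Z$ is given by iterated sums and integrals of depth less than $d$. Its pole order is therefore bounded uniformly in $n$ and $t$, and $Z\in\exp(\mathfrak n_0\otimes R((z)))$.

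Replacing $\bar T$ by $\bar T\Theta Z\Theta^{-1}$ turns $(\nu,y)$ into $(1,0)$. Thus (2.10) holds with some $k_p\in N(R((z_p)))$.

By (ML), choose $g\in N(\mathcal O_R)$ with $gk_p\in N_p$ for all $p$. After the gauge transformation by $g$, the pair passes the test above.

If $\bar U$ is canonical from the start, then $\nu\in N_p$. Solving (2.11) in $n$ alone then gives the first equation of (2.10) with $k_p\in N_p$.

**The remaining gauge freedom.** Fix $t$, and suppose that $\bar U$ and $\bar U'=(Eg)\bar Ug^{-1}$ are both canonical. Take $k_p,k_p'\in N_p$ as just described, and put
$$\zeta_p=T_p^{-1}k_p'^{-1}g\,k_pT_p .$$
Lemma 2.1 gives $\zeta_p\in\exp(\mathfrak n_0\otimes R((z)))$ and $E\zeta_p=D\zeta_pD^{-1}$.

Since $D$ is regular, the coset $N_p\zeta_p$ is determined for all $n$ by its value at $n=0$. By (ML), these cosets and $\bar U$ determine $g$. If $\mathfrak n_0=0$ at every $p$, then $\zeta_p=1$ and $g=1$. In that case the step (2.11) is also absent.

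**Theorem 2.2.** *Every enlarged pair over a solution $u$ is carried, by a gauge transformation $g\in N(\mathcal O_R)$, to the canonical pair of a solution $(u,v)$ of (2.9).*

*The gauge transformations that keep a given $\bar U$ canonical depend only on constants, and contain no arbitrary function of $n$.*

*If no $\mu_p$ has the weight $0$ on $\mathfrak n$, then $g$ is unique, and $g$ and $v$ are local functions of $u$ and the coefficients of $\bar U$. In general, the only nonlocal quantities needed are finitely many coefficients of the potentials $\Theta$ and $Z$.*

So, whatever ansatz is made for $\bar U$, its solutions carry no more than $\delta$ essential functions of $n$.

### 2.4 Solution by a spectral transform

Let $\Phi(n,t,\lambda)$ be the fundamental solution of the original Lax pair:
$$E\Phi=U\Phi,\qquad\Phi_t=V\Phi,\qquad\Phi(0,0,\lambda)=1 .$$
It is holomorphic and invertible outside $\Sigma$.

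By *spectral data* we mean $N$-valued functions $\mathcal S_p(\lambda)$, holomorphic near $p\in\Sigma$, with $\mathcal S_\infty(\infty)=1$. They do not depend on $n$ or $t$.

**The inverse problem.** We seek an $N$-valued function $\psi$, holomorphic outside $\Sigma$, such that
$$k_p=\psi\,\Phi\,\mathcal S_p\,\Phi^{-1}\ \text{ is holomorphic at each }p,\qquad k_\infty(\infty)=1. \tag{2.12}$$
Apply (F) to the collection $\Phi\mathcal S_p^{-1}\Phi^{-1}=k_p^{-1}\psi$, splitting Laurent series on small circles into their regular and principal parts. There is a unique solution $\psi$. If $\mathfrak n^{c+1}=0$, it is obtained by $c$ successive rounds of Cauchy integrals.

Define
$$\bar U=(E\psi)U\psi^{-1},\qquad\bar V=\psi V\psi^{-1}+\psi_t\psi^{-1}. \tag{2.13}$$
Since $\psi\Phi=k_p\Phi\mathcal S_p^{-1}$, these matrices also have the form (2.10) near each $p$. They are therefore rational in $\lambda$. By the test of Section 2.3, they give a solution of (2.9).

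**The direct problem.** Assume the following.

**(B)** At $t=0$, the series $T_p^{\pm1}$ and $D_p^{\pm1}$ converge near $z_p=0$, with coefficients in the Banach algebra $\ell^\infty(\mathbb Z)$.

Let $v(\cdot,0)$ be bounded. By (2.4), $\bar U=aUb$ with convergent $a,b\in N_p$. Since $E$ is an isometry of $\ell^\infty$, the series (2.2) converge for small $z$. So $k$ and $\nu$ in (2.1) are holomorphic on a disc independent of $n$.

Solving (2.11) in $n$ gives $k_p(n,\lambda)\in N_p$, holomorphic on the same disc, with $\bar U=(Ek_p)Uk_p^{-1}$. Put
$$\mathcal S_p(\lambda)=k_p(0,\lambda).$$

Let $\Psi$ solve $E\Psi=\bar U\Psi$, with $\Psi=1$ at $n=0$. Then $\Psi=k_p\Phi\mathcal S_p^{-1}$, so $\psi=\Psi\Phi^{-1}$ solves (2.12) at $t=0$. By uniqueness, (2.13) reproduces the given initial data.

Finally, let $I$ be compact, and suppose that (B) holds in $C^1(I,\ell^\infty)$. Let $v\in C^1(I,\ell^\infty)$ be any solution of (2.9). The same argument applies in this Banach algebra, with both equations of (2.11); here $y\in\Lambda_p$ by (2.6). It shows that $\psi=\Psi\Phi^{-1}$ solves (2.12) for all $t$, where $\Psi$ is now the normalized fundamental solution of $(\bar U,\bar V)$.

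**Theorem 2.3.** *For all spectral data, (2.12) and (2.13) give a solution of the coupling (2.9) on the whole interval of existence of $u$. Under (B), every bounded initial value $v(\cdot,0)$ is attained by the data $\mathcal S_p$ constructed above. If (B) holds in $C^1(I,\ell^\infty)$, every solution $v\in C^1(I,\ell^\infty)$ is given by these formulas.*

## 3 Canonical couplings of the generalized Toda hierarchy

### 3.1 The generalized Toda equations

The spectral matrix of [3, 17] is
$$U=\begin{pmatrix}0&1\\(\alpha\lambda+\beta)r&\lambda+s\end{pmatrix},\qquad(\alpha,\beta)\ne(0,0).$$
We use these facts from the same papers.

- The equation $(EW)U=UW$ has a solution $W$ that is a series in $1/\lambda$ with difference polynomial coefficients. At $r=s=0$ it equals $\begin{pmatrix}-1/2&1/\lambda\\0&1/2\end{pmatrix}$.
- The matrices $V^{[m]}$ are polynomial in $\lambda$, and $V^{[m]}-\lambda^mW$ is regular at infinity.
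- The resulting polynomial flows commute and vanish at $r=s=0$.

Take $G=GL_2$. If $\alpha=0$, let $\Sigma=\{\infty\}$. If $\alpha\neq0$, let $\Sigma=\{\infty,\lambda_0\}$, where $\lambda_0=-\beta/\alpha$. In $R_0$ we invert the shifts of $r$, and also those of $\lambda_0+s$ when $\alpha\ne0$.

**Verification of (H1).** Put $T=\begin{pmatrix}1&x\\y&1\end{pmatrix}$ and $\rho=(\alpha\lambda+\beta)r$. Then
$$UT=(ET)\operatorname{diag}(y,\ \lambda+s+\rho x),$$
provided that
$$y=-\frac{\rho}{\lambda+s-Ey},\qquad Ex=\frac1{\lambda+s+\rho x}. \tag{3.1}$$
At each $p\in\Sigma$, the right-hand sides are regular in $z_p$, and at $z_p=0$ they do not depend on $x$ or $y$. So (3.1) has a unique power series solution.

At infinity, $x=O(z)$ and $y=-(\alpha+\beta z)r(1+O(z))$. At $\lambda_0$, $y$ is $z$ times a unit. In both cases $\det T$ is a unit. This gives (H1), with
$$\alpha=0:\ \ \mu_\infty=\operatorname{diag}(-1,1);\qquad \alpha\ne0:\ \ \mu_\infty=\operatorname{diag}(0,1),\ \ \mu_{\lambda_0}=\operatorname{diag}(-1,0).$$

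The analytic implicit function theorem, applied to (3.1), gives (B) whenever $r^{\pm1}$ and $s$ are bounded, together with $(\lambda_0+s)^{-1}$ if $\alpha\ne0$. The same argument works in $C^1(I,\ell^\infty)$.

**Verification of (H2).** By Lemma 2.1, $T_\infty^{-1}WT_\infty$ is diagonal and shift invariant, hence constant. Evaluating at $r=s=0$ gives $W=T_\infty\operatorname{diag}(-\frac12,\frac12)T_\infty^{-1}$.

So (H2) holds with $V_m=V^{[m]}$ and $f_{m,\infty}=\lambda^m/2$ if $\alpha=0$. If $\alpha\neq0$, it holds with $V_m=V^{[m]}+\frac12\lambda^mI$, $f_{m,\infty}=\lambda^m$ and $f_{m,\lambda_0}=0$. The added scalar does not affect (1.1).

**Verification of (H3).** The calculation (2.8) shows that the curvature $F$ of two matrices $V_a,V_b$ does not depend on $\lambda$. Since the flows commute, $(EF)U=UF$. Comparing entries shows that $F$ is a constant scalar. Its trace $\partial_a\operatorname{tr}V_b-\partial_b\operatorname{tr}V_a$ vanishes at $r=s=0$, so $F=0$.

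### 3.2 Couplings from arbitrary nilpotent ideals

The irreducible $GL_2$-modules are $M_{l,e}=\mathrm{Sym}^l\mathbb C^2\otimes\det^e$.

For $\alpha=0$, their weights are $l,l-2,\dots,-l$. For $\alpha\ne0$, their weights are $e,\dots,e+l$ at infinity, and the negatives of these at $\lambda_0$. Formula (2.5) now gives the following.

**Theorem 3.1.** *Theorems 2.1–2.3 apply to the generalized Toda hierarchy and every nilpotent Lie algebra $\mathfrak n$ with an algebraic $GL_2$-action. Each irreducible summand $M_{l,e}$ of $\mathfrak n$ contributes*
$$\Bigl\lfloor\frac{(l+1)^2}{4}\Bigr\rfloor\ \text{ fields if }\alpha=0,\qquad \sum_{j=e}^{e+l}|j|\ \text{ fields if }\alpha\ne0 .$$

**The two classes of [3].** The second class has $\bar U=\begin{pmatrix}U&U_a\\0&U\end{pmatrix}$, with four new fields. Here $\mathfrak n=\mathfrak{gl}_2=M_{2,-1}\oplus M_{0,0}$, so $\delta=2$ for all $\alpha,\beta$. Whatever function $h_m$ is chosen, its solutions are gauge transforms of solutions of one two-field coupling.

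The first class has the singular matrix $\bar U=\begin{pmatrix}U&U_a\\0&0\end{pmatrix}$ and lies outside our setting. This form imposes no condition on the new fields. *Any* equation $U_{a,t}=S$ is obtained from the enlarged temporal block $V_a=U^{-1}((EV)U_a-S)$. Moreover, the gauge transformation by $\begin{pmatrix}I&U^{-1}U_a\\0&1\end{pmatrix}$ removes $U_a$. Replacing the zero diagonal entry of $\bar U$ by $1$ gives the ideal $M_{1,0}$, which has one essential field.

**Inequivalent couplings.** The block Toeplitz and vector enlargements of $U$ involve only summands with $l\le2$. We show that each larger $l$ gives a different coupling.

From now on, let $\alpha=0$ and $\beta=-1$, and consider the first flow:
$$r_t=r(s^{(-1)}-s),\qquad s_t=r-r^{(1)},\qquad V=\begin{pmatrix}-\frac\lambda2-s^{(-1)}&1\\-r&\frac\lambda2\end{pmatrix}. \tag{3.2}$$
For the Abelian ideal $M_{l,0}$, the coupling is linear in $v$. Let $U_l$ and $V_l$ be the group and Lie algebra actions of $U$ and $V$ on $M_{l,0}$. Then
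$$\bar U=\begin{pmatrix}U_l&\xi\\0&1\end{pmatrix},\qquad \bar V=\begin{pmatrix}V_l&\xi_c\\0&0\end{pmatrix},\qquad \xi_t=(EV_l)\xi+E\xi_c-U_l\xi_c . \tag{3.3}$$
Condition (2.3) says that $\xi$ is a polynomial in $\lambda$ lying in $\Lambda_\infty+U_l\Lambda_\infty$.

Take constant $r,s$, and modes $v\propto\kappa^ne^{\omega t}$. At $\lambda=w+r/w-s$, the matrix $U$ has eigenvalues $w$ and $r/w$, and $V=U-(\frac\lambda2+s)I$. Products of left eigenvectors of $U$ give a common left eigenvector $\theta$ of $U_l$ and $V_l$, with respective eigenvalues
$$\kappa=w^j\,r^{(l-j)/2},\qquad \omega=\frac j2\Bigl(w-\frac rw\Bigr)-\frac{ls}2,\qquad j=l,l-2,\ldots>0. \tag{3.4}$$
Applying $\theta$ to (3.3) gives $(\theta\xi)_t=\omega\,\theta\xi$.

The functional $v\mapsto\theta\xi$ is not zero. Indeed, $\xi=e_2^l$ is allowed, because $U_l\bigl((\lambda+s)^{-l}e_2^l\bigr)=e_2^l+O(z)$. Also, every left eigenvector of $U$ has a nonzero second component.

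For large $\kappa$, the $\delta$ values of $\omega$ in (3.4) are distinct, since they behave like the $j$ branches of $\mathrm{const}\cdot\kappa^{1/j}$. So they form the whole dispersion relation. Its branch of highest degree is an algebraic function of $\kappa$ of degree $l$. A determinant factor only rescales $\kappa$ and shifts $\omega$.

An invertible linear difference substitution for $v$, regular at generic constant solutions, preserves the dispersion relation. We conclude the following.

**Proposition 3.1.** *Under such substitutions, the Toda couplings of $M_{l,0}$, $l\ge1$, are pairwise inequivalent. None is equivalent to a system with coefficients independent of $u$. For $l\ge3$, none is equivalent to the coupling of an Abelian ideal whose summands all have $l\le2$.*

### 3.3 Illustrative examples

In both examples the fields differ from those of (2.4) by an invertible change of variables. The equations can be checked by comparing powers of $\lambda$ in (1.1).

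**Case of $\mathfrak n=\mathrm{Sym}^3\mathbb C^2$.** Here $\delta=4$. Put $\sigma=\lambda+s$ and $b_i=e_1^{3-i}e_2^i$. In (3.3) we have
$$\xi=-3v_1b_1+3(rv_3-v_2-\sigma v_1)b_2+\bigl(v_4+(2rv_3-v_2)\sigma-v_1\sigma^2\bigr)b_3,$$
$$\xi_c=\tfrac32\bigl(v_1^{(-1)}b_0+v_2^{(-1)}b_1-v_3b_2-v_1b_3\bigr).$$
The coupling consists of (3.2) and
$$\begin{aligned}
v_{1,t}&=\tfrac32(v_2-rv_3-sv_1),\\
v_{2,t}&=-\tfrac32sv_2-r^{(1)}v_1+v_3^{(1)}-\tfrac12\bigl(v_4+r^2v_2^{(-1)}\bigr),\\
v_{3,t}&=-\bigl(s^{(-1)}+\tfrac12s\bigr)v_3+v_1-rv_2^{(-1)}+\frac{v_4+v_3^{(1)}}{2r},\\
v_{4,t}&=-\tfrac32sv_4+(r+2r^{(1)})v_2-r(2r+r^{(1)})v_3-\tfrac32\bigl(v_1^{(1)}-r^3v_1^{(-1)}\bigr).
\end{aligned}$$

**Case of a non-Abelian ideal.** Take $\mathfrak n=\mathbb C^2\oplus(\mathbb C^2)^*\oplus\mathfrak{gl}_2$, realized by
$$\bar U=\begin{pmatrix}U&\xi&\Omega\\0&1&\eta\\0&0&U\end{pmatrix},\qquad \bar V=\begin{pmatrix}V&\xi_c&\Omega_c\\0&0&\eta_c\\0&0&V\end{pmatrix}.$$
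Now $\delta=1+1+2$, and the blocks are
$$\xi=\binom0{v_1},\qquad\eta=(0,v_2),\qquad\Omega=\begin{pmatrix}0&v_3\\rv_3&v_4\end{pmatrix},$$
$$\xi_c=\frac12\binom{-v_1^{(-1)}}{v_1},\qquad\eta_c=\frac12\bigl(rv_2,\,v_2^{(-1)}\bigr),\qquad\Omega_c=\begin{pmatrix}0&v_3^{(-1)}\\rv_3&0\end{pmatrix}.$$
The coupling consists of (3.2) and
$$\begin{aligned}
v_{1,t}&=\tfrac12\bigl(v_1^{(1)}-sv_1-rv_1^{(-1)}\bigr),\\
v_{2,t}&=\tfrac12\bigl(r^{(1)}v_2^{(1)}+sv_2-v_2^{(-1)}\bigr),\\
v_{3,t}&=v_4-\tfrac12v_1v_2,\\
v_{4,t}&=r^{(1)}\bigl(v_3^{(1)}-v_3\bigr)-r\bigl(v_3-v_3^{(-1)}\bigr)+\tfrac12\bigl(v_1^{(1)}v_2-v_1v_2^{(-1)}\bigr).
\end{aligned}$$

The quadratic terms cannot be removed by adding local bilinear expressions in $v_1,v_2$ to $v_3,v_4$. To see this, take $r=1$, $s=0$, and modes $v_i\propto\kappa_i^n$ for $i=1,2$. Put $P=(\kappa_1-\kappa_2)(1-\kappa_1^{-1}\kappa_2^{-1})$. Then
$$\bigl(\partial_t^2-E+2-E^{-1}\bigr)v_3=\tfrac14P\,v_1v_2 .$$
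The operator on the left multiplies $v_1v_2$ by $\frac14P^2$. So the symbol of the required correction would be $\pm1/P$, which is not a Laurent polynomial.

## 4 Conclusions and remarks

Under (H1)–(H3), a semi-direct sum with a nilpotent ideal determines one hierarchy of couplings up to gauge transformations. Its flows commute, and its size is read off from the weights of the ideal. Its solutions are obtained from the eigenfunctions of the original equation by finitely many Cauchy integrals. Allowing higher powers of $\lambda$, or arbitrary modification terms, produces only gauge transforms of these solutions. New couplings come from new ideals.

The results have some limits. The diagonal part of the Lax matrix must be invertible and satisfy (H1)–(H3). When zero weights occur, the reduction in Theorem 2.2 uses potentials and need not be local. The data of Theorem 2.3 are of Weyl function type; they need no decay, and we have not related them to reflection coefficients. We make no claim about Hamiltonian structures, or about couplings that do not come from an enlarged Lax pair.
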